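\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\title[The circular law through principal minors]
{A short proof of the circular law for symmetric and transitive
variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the circular law for real or complex Gaussian
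matrices whose variance profile is doubly stochastic and either symmetric
or transitive. Han proved this for bandwidth at least $N^{2/3+c}$; our
proof works for every bandwidth tending to infinity. It uses no least
singular value bound and no local law. Unlike the recent proof of Han and
Song, it also needs no permanent estimate and no fourth moment of the
determinant. The small singular values are controlled by a deterministic
inequality that compares all minors of a matrix with its principal minors.
The resulting estimate is uniform in the dimension and in the size of the
variances, so it also applies at fixed bandwidth.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(s_{ij})$ be an $N\times N$ matrix with nonnegative entries, let
$s_*=\max_{i,j}s_{ij}$, and let
\[
 X=(\sqrt{s_{ij}}\,\xi_{ij})_{i,j=1}^N .
\]
The $\xi_{ij}$ are independent, and are either all standard real Gaussians
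or all standard circular complex Gaussians. We call $S$ \emph{transitive}
if there is a transitive group $\Gamma$ of permutations of
$[N]=\{1,\dots,N\}$ with $s_{\pi(i)\pi(j)}=s_{ij}$ for all $\pi\in\Gamma$.
Let $\mu_X$ be the empirical eigenvalue distribution of $X$.

\begin{theorem}\label{thm:circ}
Suppose that for each $N$ the profile $S$ is doubly stochastic and is
either symmetric or transitive. If $s_*\to0$ as $N\to\infty$, then $\mu_X$
converges weakly in probability to the uniform law on the unit disk.
\end{theorem}

The main theorem of Han \cite[Theorem~1.6]{Han} is the case $s_*\le C_0/W$
with $W\ge N^{2/3+c}$.

\subsection*{Previous results}
Circular laws for band matrices of polynomially sublinear bandwidth were
proved by Jain, Jana, Luh and O'Rourke \cite{JJLO} and by Tikhomirov
\cite{Tik}. Han treated all doubly stochastic Gaussian profiles with
$W\ge N^{5/6+c}$ \cite{Han24}, and then reached $W\ge N^{2/3+c}$ for
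symmetric or transitive ones \cite{Han}. The proof in \cite{Han} combines a
resolvent estimate at scale $W^{-1/2}$ with the least singular value
theorem of \cite{Tik}. For periodic bands, Han \cite{Han26} later reached
$W\to\infty$ by a transfer matrix argument.

The best result to date is due to Han and Song \cite[Theorem~1.1]{HS}. They
prove the circular law for \emph{every} doubly stochastic profile with
$s_*\to0$, for a class of entry laws that includes those with bounded
density. The statement of Theorem~\ref{thm:circ} is therefore known, and
theirs is the simplest proof of it that we are aware of. Apart from an
approximation of the entry law, it has the following ingredients
\cite[Section~1.2]{HS}:
\begin{enumerate}
\item concentration of $\log|\det(X-z)|$, obtained row by row;
\item a count of tree pairings in Wick's formula;
\item a bound on $\E|\det(X-z)|^4$, obtained by counting alternating cycles
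in pairs of weighted matchings, followed by the Paley--Zygmund inequality;
\item a lower bound on $\E|\det(X-z)|^2=\per(S+|z|^2\Id)$, obtained from
Gurvits' permanent inequality;
\item a matching upper bound on this permanent, obtained from Gaussian
concentration and~(2).
\end{enumerate}

\subsection*{What is new}
We keep the two routine ingredients (1) and (2) and dispense with (3), (4)
and (5). In their place we use one determinantal inequality,
Lemma~\ref{lem:minors}, whose proof comes down to the discriminant of a
quadratic. It leads to the following estimate, which appears to be new.

\begin{theorem}\label{thm:ui}
There is an absolute constant $C$ with the following property. Let $S$ be
any symmetric or transitive profile of any size $N$, let $z\neq0$, and put
$Y=X-z\,\Id$. If $\eta=|z|e^{-L}$ with $L\ge200$, then
\begin{equation}\label{eq:ui}
 0\le\frac1N\,\E\log\frac{\det(YY^*+\eta^2\Id)}{\det(YY^*)}
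 \le C\,\frac{\log L}{L}.
\end{equation}
\end{theorem}

Thus the regularization in Girko's Hermitization method can be removed
uniformly in $N$, and Theorem~\ref{thm:circ} reduces to the method of
moments. Theorem~\ref{thm:ui} assumes neither that $S$ is stochastic nor
that $s_*$ is small, whereas the comparison in \cite{HS} requires
$s_*\to0$.

The idea of the proof is as follows. The ratio in \eqref{eq:ui} is a
weighted sum of the squared minors of $Y^{-1}$. The \emph{principal} minors
of $Y^{-1}$ are easy to bound when $z\ne0$. Lemma~\ref{lem:minors} says
that the principal minors of any matrix control all its other minors, after
conjugation by a positive diagonal matrix. Symmetry or transitivity makes
the effect of this conjugation cancel on average.

Sections~\ref{sec:minors}--\ref{sec:circ} contain the whole proof,
including (1) and (2). Beyond textbook facts we quote only the replacement
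principle and the circular law for the complex Ginibre ensemble, both of
which are also used in \cite{Han}. Section~\ref{sec:more} is not needed for
the two theorems. It extends them to identically distributed entries with
bounded density, and identifies the limiting eigenvalue distribution of
finite-range random operators on a torus of any dimension. We do not
recover the results of \cite{HS} for profiles that are neither symmetric
nor transitive, and we do not treat the discrete or non-identically
distributed variables $\xi_{ij}$ in the other theorems of \cite{Han}.

\subsection*{Notation}
For $I,J\subset[N]$, let $G_{IJ}$ be the submatrix of $G$ with rows $I$ and
columns $J$. Sums over $I,J$ run over all pairs with $|I|=|J|$, and the
empty determinant is $1$. We write $w^I=\prod_{i\in I}w_i$. The letter $C$
denotes absolute constants that may change from line to line. The
Cauchy--Binet formula, applied to the $N\times2N$ matrix $(\Id\ \ G)$,
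gives
\begin{equation}\label{eq:CB}
 \det\bigl(\diag(y)+G\diag(x)G^*\bigr)
 =\sum_{I,J}|\det G_{IJ}|^2\,x^Jy^{I^c}.
\end{equation}

\section{Principal minors control all minors}\label{sec:minors}

\begin{lemma}\label{lem:minors}
For every $G\in\C^{N\times N}$ and every $0<r\le1$,
\[
 \inf_{w\in(0,\infty)^N}\ \sum_{I,J}r^{4|I|}\,|\det G_{IJ}|^2\,
 \frac{w^J}{w^I}
 \ \le\ (1+r)^N\sum_{A\subset[N]}r^{2|A|}\,|\det G_{AA}|^2 .
\]
\end{lemma}

The proof is an induction in the style of Gurvits' capacity method
\cite{Gur}. It eliminates the variables in pairs, as in the closely related
inequality of Anari and Oveis Gharan \cite{AO}.

A polynomial is \emph{stable} if it does not vanish when all its variables
lie in the open upper half-plane. We need two standard facts
\cite[Lemma~2.4]{Wag}. First, setting a variable of a stable polynomial
equal to a real number gives a stable polynomial or the zero polynomial.
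This is Hurwitz's theorem. Second, if $Q(w,\cdot)$ is stable and has degree
$d\ge1$ in $w$, then $\partial_wQ$ is stable. Indeed, the leading
coefficient $\lim_{t\to\infty}Q(it,\cdot)/(it)^d$ is stable by Hurwitz's
theorem. So $Q$ remains nonconstant in $w$ when the other variables are
fixed in the upper half-plane, and the Gauss--Lucas theorem applies.

\begin{proof}[Proof of Lemma~\ref{lem:minors}]
Let $P_0(x,y)$ be the polynomial \eqref{eq:CB}. It is stable: when all
variables lie in the upper half-plane, the matrix on the left has positive
definite imaginary part and is therefore invertible. For $m=1,\dots,N$,
define a polynomial $P_m$ in the variables $(x_i,y_i)_{i>m}$ by writing
\[
 P_{m-1}=\alpha+\beta x_m+\gamma y_m+\delta x_my_m
 \qquad\text{and setting}\qquad P_m=r^2\beta+\gamma .
\]
This step keeps the terms with $m\in I\cap J$, multiplied by $r^2$, and the
terms with $m\notin I\cup J$. It discards the others. Hence each $P_m$ is
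nonzero with nonnegative coefficients, and
\[
 P_N=\sum_Ar^{2|A|}|\det G_{AA}|^2 .
\]
If $P_{m-1}$ is stable, then substituting $(x_m,y_m)=(r^2w,w)$ shows that
\[
 Q=\alpha+P_m\,w+r^2\delta\,w^2
\]
is stable, and hence so is $P_m=\partial_wQ|_{w=0}$. Thus all the $P_m$ are
stable.

Now give the variables $(x_i,y_i)_{i>m}$ positive values. Then $Q$ becomes
a stable polynomial in $w$ with nonnegative coefficients, so it has no
nonreal root. Its discriminant is therefore nonnegative, that is,
$2r\sqrt{\alpha\delta}\le P_m$. (This is trivial if $\delta=0$.) It follows
that
\[
 \inf_{w>0}\frac{P_{m-1}|_{x_m=r^4w,\;y_m=w}}{w}
 =r^4\beta+\gamma+2r^2\sqrt{\alpha\delta}\le(1+r)P_m .
\]
Let $c_m$ be the infimum of $P_m/\prod_{i>m}w_i$ over all choices
$(x_i,y_i)=(r^4w_i,w_i)$ with $w_i>0$, $i>m$. We have shown that
$c_{m-1}\le(1+r)c_m$. Since $c_0$ is the left side of the asserted
inequality and $c_N=P_N$, the lemma follows.
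\end{proof}

\section{Integrating one row at a time}\label{sec:rows}

\begin{lemma}\label{lem:affine}
Let $g_1,\dots,g_n$ be independent standard real Gaussians. Let
$\ell=a+\sum_jb_jg_j$ have complex coefficients, not all zero, and put
$\|\ell\|^2=\E|\ell|^2=|a|^2+\sum_j|b_j|^2$. Then, with absolute constants
$K$ and $C$,
\[
 \E|\ell|^{-1/2}\le K\|\ell\|^{-1/2},\qquad
 \E e^{\lambda(\log|\ell|-\E\log|\ell|)}\le e^{C\lambda^2}
 \quad\text{for }|\lambda|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
We may assume $\|\ell\|=1$. The real or the imaginary part of $\ell$ has
the form $m+\sigma\zeta$, where $\sigma\ge0$, $m^2+\sigma^2\ge1/2$, and
$\zeta$ has mean zero, variance one and bounded density. Let $0<u\le1/4$.
If $\sigma\ge1/2$, then $\PP(|\ell|\le u)\le Cu$. Otherwise $|m|\ge1/2$,
and the density bound and Chebyshev's inequality give
\[
 \PP(|\ell|\le u)\le\min(Cu/\sigma,\,16\sigma^2)\le Cu^{2/3}.
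\]
Since $2/3>1/2$, the first bound follows.

As $\E|\ell|^{1/2}\le1$, the variable $Z=\log|\ell|$ satisfies
$\E e^{|Z|/2}\le K+1$. By Jensen's inequality,
$\E e^{|Z-\E Z|/2}\le(K+1)^2$. Expanding the exponential gives
$\E e^{\lambda(Z-\E Z)}\le1+4\lambda^2(K+1)^2$ for $|\lambda|\le1/2$.
\end{proof}

Fix $z\ne0$ and let $Y=X-z\,\Id$. Each minor $F$ of $Y$ is a polynomial in
independent standard real Gaussians, and it is affine in those belonging to
any one row. If $F$ is not the zero polynomial, then $\log|F|$ is
integrable, and in particular $F\neq0$ almost surely. This follows by
induction on the number of variables, because Lemma~\ref{lem:affine} and
Jensen's inequality give $\E\log|a+bg_1|\ge\log\max(|a|,|b|)-2\log K$.

The principal minor $\Delta_B=\det Y_{BB}$ is a nonzero polynomial, since
it equals $(-z)^{|B|}$ at $X=0$. So we may define
\[
 G=zY^{-1}.
\]
Jacobi's formula for the minors of an inverse reads
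\begin{equation}\label{eq:jacobi}
 |\det G_{IJ}|=|z|^{|I|}\,\frac{|\det Y_{J^cI^c}|}{|\det Y|}.
\end{equation}

Part (a) of the next lemma is a fractional moment bound in the spirit of
Aizenman and Molchanov \cite{AM}. Part (b) is the row-by-row concentration
estimate that is also used in \cite{HS}.

\begin{lemma}\label{lem:rows}
The following hold for every profile $S$.
\begin{itemize}
\item[(a)] $\E|\det G_{AA}|^{1/2}\le K^{|A|}$ for every $A\subset[N]$.
\item[(b)] If $F$ is a minor of $Y$ that is not identically zero, then
\[
 \E e^{\lambda(\log|F|-\E\log|F|)}\le e^{C\lambda^2N}
 \qquad\text{for }|\lambda|\le\tfrac12 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\E_i$ denote integration over row $i$ with the other rows fixed.

(a) For $i\in B$, the minor $\Delta_B$ is an affine function of row $i$ of
$X$ with constant term $-z\Delta_{B\setminus\{i\}}$. By
Lemma~\ref{lem:affine},
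\begin{equation}\label{eq:step}
 \E_i|\Delta_B|^{-1/2}\le K\,|z\Delta_{B\setminus\{i\}}|^{-1/2}.
\end{equation}
By \eqref{eq:jacobi}, $|\det G_{AA}|=|z|^{|A|}|\Delta_{A^c}|/|\Delta_{[N]}|$,
and the numerator does not depend on the rows in $A$. Integrate over these
rows one after another, using \eqref{eq:step} each time.

(b) Let $f=\log|F|$, and let $\mathcal F_i$ be generated by the first $i$
rows. By independence, $f-\E f$ is the sum of the martingale differences
$d_i=\E[f-\E_if\mid\mathcal F_i]$. Jensen's inequality and
Lemma~\ref{lem:affine} give
\[
 \E[e^{\lambda d_i}\mid\mathcal F_{i-1}]
 \le\E\bigl[\E_ie^{\lambda(f-\E_if)}\mid\mathcal F_{i-1}\bigr]
 \le e^{C\lambda^2}.
\]
Apply this for $i=N,N-1,\dots,1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ui}}\label{sec:ui}

Put $r=e^{-L/4}$, so that $\eta=r^4|z|$. By \eqref{eq:CB}, the ratio in
\eqref{eq:ui} equals
\begin{equation}\label{eq:R}
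 R=\det(\Id+r^8GG^*)=\sum_{I,J}r^{8|I|}|\det G_{IJ}|^2\ \ge1 .
\end{equation}

\emph{Step 1: a single minor.}
Fix $I,J$ of size $k$ such that $\det G_{IJ}$ is not identically zero. We
claim that
\begin{equation}\label{eq:one}
 \E\log|\det G_{IJ}|\le2k\log(1/r)+CN\sqrt r .
\end{equation}
If $S$ is symmetric, let $\mathcal O$ be the list consisting of $(I,J)$ and
$(J,I)$. If $S$ is transitive, let $\mathcal O$ be the list of the pairs
$(\pi I,\pi J)$, $\pi\in\Gamma$. The law of $G$ is invariant under
transposition in the first case, and under relabeling by $\Gamma$ in the
second. So $|\det G_{I'J'}|$ has the same law for all
$(I',J')\in\mathcal O$.

In both cases each index belongs to $I'$ exactly as often as it belongs to
$J'$. (In the transitive case both frequencies are $k/N$.) Hence
$\prod_{\mathcal O}w^{J'}/w^{I'}=1$ for every $w$. The sum on the left in
Lemma~\ref{lem:minors} is at least each of its terms, so it is at least the
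geometric mean of the terms listed in $\mathcal O$, and this mean does not
depend on $w$. Therefore
\begin{align*}
 r^{4k}\prod_{(I',J')\in\mathcal O}|\det G_{I'J'}|^{2/|\mathcal O|}
 &\le(1+r)^N\sum_Ar^{2|A|}|\det G_{AA}|^2\\
 &\le(1+r)^N\Bigl(\sum_Ar^{|A|/2}|\det G_{AA}|^{1/2}\Bigr)^4 .
\end{align*}
By Lemma~\ref{lem:rows}(a), the last sum has expectation at most
$(1+K\sqrt r)^N$. Taking logarithms and using Jensen's inequality, we get
\[
 4k\log r+2\,\E\log|\det G_{IJ}|\le Nr+4KN\sqrt r ,
\]
which proves \eqref{eq:one}.

\emph{Step 2: the sum of all minors.}
Let $0<\lambda\le1/4$. Apply the Cauchy--Schwarz inequality to the quotient
\eqref{eq:jacobi}, and use Lemma~\ref{lem:rows}(b) with exponent $2\lambda$
for its numerator and $-2\lambda$ for its denominator. Together with
\eqref{eq:one}, this gives
\[
 \E|\det G_{IJ}|^\lambda
 \le\exp\bigl(\lambda\,\E\log|\det G_{IJ}|+C\lambda^2N\bigr)
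 \le r^{-2\lambda k}\,e^{C\lambda(\sqrt r+\lambda)N}.
\]
Minors that vanish identically contribute nothing to \eqref{eq:R}. Since
$t\mapsto t^{\lambda/2}$ is subadditive,
\[
 \E R^{\lambda/2}
 \le e^{C\lambda(\sqrt r+\lambda)N}\sum_{k=0}^N\binom Nk^2r^{2\lambda k}
 \le e^{C\lambda(\sqrt r+\lambda)N}(1+r^\lambda)^{2N}.
\]
By Jensen's inequality,
\[
 \frac1N\,\E\log R\le C(\sqrt r+\lambda)+\frac{4r^\lambda}{\lambda}.
\]
Choose $\lambda=8(\log L)/L$, which is at most $1/4$ for $L\ge200$. Then
$r^\lambda=L^{-2}$ and $\sqrt r=e^{-L/8}$, and \eqref{eq:ui} follows. \qed

\section{Proof of Theorem~\ref{thm:circ}}\label{sec:circ}

Let $\nu_N$ be the expected empirical distribution of the singular values
of $Y=X-z\,\Id$, and put
\[
 \Phi_N(\eta)=\frac1N\,\E\log\det(YY^*+\eta^2\Id)
 =\int\log(t^2+\eta^2)\,d\nu_N(t).
\]
The next lemma is the standard moment computation.

\begin{lemma}\label{lem:wick}
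If $S$ is doubly stochastic and $s_*\to0$, then for each $z\in\C$ and
$\eta>0$ the sequence $\Phi_N(\eta)$ converges to a limit that depends only
on $z$ and $\eta$.
\end{lemma}

\begin{proof}
Expand $\int t^{2p}\,d\nu_N=N^{-1}\E\tr(YY^*)^p$ into normalized traces of
words in $X$ and $X^*$ of length at most $2p$. The trace of a word is a sum
over closed walks of indices. By Wick's formula, its expectation is a sum
over pairings of the letters; in the complex case each $X$ must be paired
with an $X^*$. Paired letters must refer to the same entry of $X$. Making
these identifications turns the closed walk into a connected directed
multigraph $H$ with one edge for each pair, and the pairing contributes
\[
 \frac1N\sum_{\phi:V(H)\to[N]}\ \prod_{(u,v)\in E(H)}s_{\phi(u)\phi(v)} .
\]
If $H$ is a tree, this equals $1$: sum over the leaves one at a time, using
that all row and column sums of $S$ are $1$. Otherwise it is at most $s_*$:
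bound the factors outside a spanning tree by $s_*\le1$. The walk crosses
each edge of a tree once in each direction, so a pairing that gives a tree
always pairs $X$ with $X^*$. The real and complex cases thus have the same
tree pairings.

Hence $\int t^{2p}\,d\nu_N$ converges to a limit that depends only on $p$
and $z$, and this limit is at most $(1+|z|)^{2p}(2p-1)!!$. By the method of
moments, applied to the symmetrization of $\nu_N$, the measures $\nu_N$
converge weakly to a limit that depends only on $z$. Their second moments
are bounded, so the integrals of $\log(t^2+\eta^2)$ converge as well.
\end{proof}

Let $X'$ be the complex Gaussian matrix with $s_{ij}=1/N$. This is the
complex Ginibre ensemble, for which the circular law is classical (see
\cite{BC}). It satisfies the hypotheses of Theorem~\ref{thm:circ}. Fix
$z\neq0$, put
\[
 U_N(z)=\frac1N\log|\det(X-z\,\Id)|,
\]
and define $U_N'$ and $\Phi_N'$ from $X'$ in the same way. Let
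$\eta=|z|e^{-L}$ with $L\ge200$. By Theorem~\ref{thm:ui}, both
$\Phi_N(\eta)-2\E U_N(z)$ and $\Phi_N'(\eta)-2\E U_N'(z)$ lie in
$[0,C(\log L)/L]$. By Lemma~\ref{lem:wick},
$\Phi_N(\eta)-\Phi_N'(\eta)\to0$. Letting $N\to\infty$ and then
$L\to\infty$ gives
\[
 \E U_N(z)-\E U_N'(z)\longrightarrow0 .
\]
Lemma~\ref{lem:rows}(b) with $F=\det Y$ and $\lambda=\pm N^{-1/2}$ shows
that $U_N(z)-\E U_N(z)\to0$ in probability, and likewise for $U_N'$. Hence
$U_N(z)-U_N'(z)\to0$ in probability for every $z\ne0$.

The replacement principle \cite[Theorem~2.1]{TV} states that
$\mu_X-\mu_{X'}\to0$ in probability whenever $U_N(z)-U_N'(z)\to0$ in
probability for almost every $z$, and $N^{-1}\tr(XX^*+X'X'^*)$ is bounded
in probability. The last quantity has expectation $2$, so
Theorem~\ref{thm:circ} follows. \qed

\section{Further consequences}\label{sec:more}

In this section the $\xi_{ij}$ are independent copies of a variable $\xi$
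with $\E\xi=0$ and $\E|\xi|^2=1$. We assume that $\xi$ is real with density
at most $\rho$, or that it has independent real and imaginary parts with
densities at most $\rho$. Constants may now depend on $\rho$.

\begin{proposition}\label{prop:ext}
\leavevmode
\begin{itemize}
\item[(a)] Theorems~\ref{thm:circ} and~\ref{thm:ui} hold for these entries.
\item[(b)] Let $M$ be a deterministic complex matrix. Suppose that $M$ and
$S$ are both equal to their transposes, or are both invariant under the
same transitive group. Suppose also that $s_{ii}\ge\kappa^2$ for all $i$,
where $\kappa>0$. Then Lemma~\ref{lem:rows}(b) holds for $Y=M+X$, and so
does \eqref{eq:ui} with $\eta=\kappa e^{-L}$ and $L\ge200$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $g_j$ are independent real variables with densities at most $\rho$
and $c_j$ are real with $\sum_jc_j^2=1$, then $\sum_jc_jg_j$ has density at
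most $\sqrt2\rho$ \cite[Theorem~1.2]{RV}. So the proof of
Lemma~\ref{lem:affine} applies to the standardized real components of the
$\xi_{ij}$. The proof of Theorem~\ref{thm:ui} used Gaussianity only through
that lemma.

It remains to extend Lemma~\ref{lem:wick}. For bounded $\xi$, replace
Wick's formula by the moment--cumulant formula. Pairings become partitions
into blocks of size at least two, and a block of size $b$ gives an edge of
weight $O(s_{ij}^{b/2})$. Every partition other than a tree pairing then
contributes $O(\sqrt{s_*})$, so the limiting moments are unchanged. In
general, given $\varepsilon>0$, choose a bounded centered function
$\tilde\xi$ of $\xi$ with variance one and
$\E|\xi-\tilde\xi|^2\le\varepsilon^2$. The function $\log(t^2+\eta^2)$ is
$\eta^{-1}$-Lipschitz. By the Hoffman--Wielandt inequality for singular
values, replacing $\xi$ by $\tilde\xi$ changes $\Phi_N(\eta)$ by at most
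$\varepsilon/\eta$. Let $\varepsilon\to0$.

(b) Take $G=\kappa Y^{-1}$. For $i\in B$, the coefficient of $\xi_{ii}$ in
$\Delta_B$ is $\sqrt{s_{ii}}\,\Delta_{B\setminus\{i\}}$. So each $\Delta_B$
is a nonzero polynomial, and its norm as an affine function of row $i$ is
at least $\kappa|\Delta_{B\setminus\{i\}}|$. Thus \eqref{eq:jacobi} and
\eqref{eq:step} hold with $\kappa$ in place of $z$. The rest of
Sections~\ref{sec:rows} and~\ref{sec:ui} is unchanged.
\end{proof}

Now assume in addition that $\xi$ is bounded. Fix $d\ge1$ and finitely
supported functions $h:\Z^d\to\C$ and $q:\Z^d\to[0,\infty)$ with $q(0)>0$.
Let $T$ be the random operator on $\ell^2(\Z^d)$ with entries
\[
 T_{u,u+a}=h(a)+\sqrt{q(a)}\,\xi_{u,u+a},
\]
and let $T_n$ be defined in the same way on $(\Z/n\Z)^d$ for large $n$.
This class contains periodic band matrices of fixed bandwidth. It also
contains the Hatano--Nelson model, whose limiting eigenvalue distribution
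in dimension one was found by Goldsheid and Khoruzhenko \cite{GK}. The
Brown measure of $T$ is the distributional Laplacian
$\frac1{2\pi}\nabla^2U$, where
\[
 U(z)=\lim_{\eta\downarrow0}\tfrac12\Phi(z,\eta),\qquad
 \Phi(z,\eta)=\E\bigl\langle e_0,
 \log\bigl((T-z)(T-z)^*+\eta^2\bigr)e_0\bigr\rangle .
\]

\begin{corollary}
In every dimension $d$, the measure $\mu_{T_n}$ converges weakly in
probability to the Brown measure of $T$.
\end{corollary}

\begin{proof}
Let $N=n^d$ and $Y=T_n-z\,\Id$. For fixed $p$ and large $n$, the moment
$N^{-1}\E\tr(YY^*)^p$ equals $\E\langle e_0,((T-z)(T-z)^*)^pe_0\rangle$.
The operators are uniformly bounded, so polynomial approximation gives
$N^{-1}\E\log\det(YY^*+\eta^2\Id)\to\Phi(z,\eta)$. By
Proposition~\ref{prop:ext}(b), $U_n(z)=N^{-1}\log|\det Y|$ converges in
probability to $U(z)$, which is finite, for every $z$.

All eigenvalues lie in a fixed disk. Hence, for every disk $D$, the
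functions $U_n$ are bounded in $L^2(D)$ by a deterministic constant. By
uniform integrability, $\E\int_D|U_n-U|\to0$. Since
$\mu_{T_n}=\frac1{2\pi}\nabla^2U_n$, the claim follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ui} needs some hypothesis on $S$. If $s_{i,i+1}=1$ for
$i<N$ and all other variances vanish, then
$|(Y^{-1})_{1N}|=|z|^{-N}\prod_{i<N}|\xi_{i,i+1}|$. For every fixed $\eta$,
the middle term of \eqref{eq:ui} then has limit inferior at least
$2\E\log|\xi/z|$ as $N\to\infty$, and this is positive for small $|z|$.
\end{remark}

\end{document}
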